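# The onset of coherence in networks of heterogeneous maps with finite degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the onset of coherence for noisy heterogeneous maps, chaotic or periodic, on networks whose mean degree $D$ stays fixed as the number of nodes $N$ grows. For directed or undirected networks with a large spectral gap and no degrees far above the mean, we prove that one characteristic equation decides whether the incoherent state lasts for a time exponential in $N$ or is left in a time $O(\log N)$. The largest-eigenvalue criterion of Restrepo, Ott and Hunt is the leading term of this equation, and we obtain the next term with an error bound. On random networks an oscillatory transition is displaced by an explicit relative amount of order $1/D$, with error $O(D^{-5/4})$. A nonoscillatory transition is generically either displaced by order $D^{-1/2}$ or avoided. Networks with identical degrees and identical largest eigenvalues can have different thresholds.

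---

Large populations of dissimilar units often begin to move collectively once their coupling is strong enough [1]. In many such populations a unit has tens or hundreds of partners, however large the population is. Its input then fluctuates even as $N\to\infty$, and part of its own output comes back to it through its partners. Simulations show that collective motion survives in this situation [2]. We ask whether it has a sharp onset, and where the onset lies.

For all-to-all coupling, the onset can be found from the linear response $Q(\eta)$ of the uncoupled units [3]. Restrepo, Ott and Hunt [4] extended this method to networks and obtained the condition $1=k\lambda Q(e^{i\omega})$, where $k$ is the coupling strength and $\lambda$ is the largest eigenvalue of the adjacency matrix. They replaced sums over neighbors by averages, without an error estimate. A heuristic treatment of the neglected fluctuations for phase oscillators is in Ref. [5].

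Rigorous results have since been obtained for diverging degrees, for Kuramoto oscillators [6,7] and for expanding maps [8]. For all-to-all coupled diffusions, Chan-ashing and Cormier [9] proved that linear stability implies confinement for times $e^{cN}$. At fixed degree, graph limits [10,11] and the dynamic cavity method [12] describe the motion over finite times, and exact thresholds are known for equilibrium systems such as the Ising model [13]. We know of no proof of a sharp onset at fixed degree for general units, which have neither detailed balance nor monotonicity.

This Letter gives such a proof for the model of Ref. [4] with noise. We first derive an exact criterion for the nonlinear stability of the incoherent state, valid for arbitrary parameters of the maps and without assuming a treelike network. We then expand the criterion. Dynamics and network still separate, but beyond leading order the network enters through seven numbers besides $\lambda$ and $D$.

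The system is

$$x^{(i)}_{n+1}=f(x^{(i)}_n,\mu_i)+w^{(i)}_n+k\,g(x^{(i)}_n)\sum_{j=1}^N A_{ij}\,q(x^{(j)}_n),\tag{1}$$

where $x^{(i)}$ is an angle. The functions $f,g,q$ are smooth in $x$, uniformly in the parameter $\mu$. The noise terms are independent, with a smooth positive density $\nu$ on the circle; Gaussian noise of any nonzero strength qualifies. We shift $q$ so that $\langle q\rangle=0$, where $\langle\cdot\rangle$ averages over $\mu$ and over the stationary law of the uncoupled map.

We take $A_{ij}\ge0$ and $A_{ii}=0$. The degrees $d_i=\sum_jA_{ij}$ and $\bar d_j=\sum_iA_{ij}$ have mean $D$. Put

$$\kappa=kD,\qquad u_i=\frac{d_i}{D},\qquad v_j=\frac{\bar d_j}{D},\qquad B_{ij}=\frac{A_{ij}}{D}-\frac{u_iv_j}{N}.\tag{2}$$

Our assumptions on the network are

$$u_i,v_i\le K,\qquad \|B\|\le\epsilon.\tag{3}$$

Here $\|B\|$ is the spectral norm, $K$ is arbitrary, and $\epsilon$ is below a small constant that does not depend on $N$. Each row and column of $B$ then has Euclidean norm at most $\epsilon$ and absolute sum at most $2K$. Condition (3) holds with high probability, with $\epsilon=O(D^{-1/2})$, for random regular networks, directed or not, and for random undirected networks whose prescribed degrees lie within a fixed ratio [14].

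The coupling $\kappa$ ranges over any fixed bounded interval. Positive constants $c,C$ may depend on this interval, on $K$, and on $f,g,q,\nu$, but never on $N$. We write $(a,b)=N^{-1}\sum_i a_ib_i$ and $\|a\|_p^p=N^{-1}\sum_i|a_i|^p$, and multiply vectors componentwise.

The last term of Eq. (1) is exactly $g(x^{(i)}_n)h^{(i)}$, with

$$h^{(i)}=\kappa(u_im+\xi_i),\qquad \xi_i=\sum_jB_{ij}q(x^{(j)}),\qquad m=\Phi(x)\equiv\frac1N\sum_jv_jq(x^{(j)}).\tag{4}$$

The root mean square of $m_n=\Phi(x_n)$ is the order parameter of Ref. [4]. As in Ref. [3], we open the feedback loop by treating $m$ as a prescribed input. Unlike there, the maps remain coupled, through $\xi$. Let $P_mF(x)$ be the expectation of an observable $F$ one step after the state $x$ in this driven network. Equation (1) is recovered by choosing $m=\Phi(x)$ at every step.

We first show that the driven network forgets its past at a rate independent of $N$. Let ${\rm osc}_jF(x)$ be the maximum minus the minimum of $F$ as $x^{(j)}$ alone varies, and set

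$$\Gamma F=\sum_j({\rm osc}_jF)^2,\qquad [F]=\sup_x(N\Gamma F)^{1/2}.$$

For example, $[\Phi]\le C$. We use two standard inequalities for functions of independent coordinates [15]:

$${\rm Var}\,F\le E\,\Gamma F,\qquad {\rm Prob}(|F-EF|>s)\le2e^{-Ns^2/(2[F]^2)}.\tag{5}$$

Also, because $\min\nu>0$, any two transition densities of a single map are within total variation distance $\theta$, for some fixed $\theta\in(0,1)$.

Fix $x$, and let $E$ denote the expectation over the next state, whose coordinates are independent. Let $x^{j\pm}$ be the states, differing from $x$ only at node $j$, at which $P_mF$ is largest and smallest. Replacing $x$ by $x^{j\pm}$ multiplies the density of the new coordinate $i\ne j$ by $1+\ell^\pm_{ij}$, where

$$E\ell^\pm_{ij}=0,\qquad \ell^\pm_{ij}=s_iB_{ij}t^\pm_j+O(B_{ij}^2).$$

Here $s_i$ is a bounded function of that coordinate and $t_j^\pm$ is the change in $q(x^{(j)})$. Put $\ell^\pm_{jj}=0$ and $L^\pm_j=\prod_i(1+\ell^\pm_{ij})-1$. Let $F_j$ and $F_j^\pm$ be the averages of $F$ over the new coordinate $j$, starting from $x$ and from $x^{j\pm}$. Since $L_j^\pm$ does not involve that coordinate,

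$${\rm osc}_jP_mF=E[F_j^+-F_j^-]+\sum_\pm\pm E[(F_j^\pm-F_j)L_j^\pm]+\sum_\pm\pm\,{\rm Cov}(F,L_j^\pm).\tag{6}$$

For either sign, the Gram matrix of the $L_j$ is

$$E[L_jL_l]=\prod_i(1+E\ell_{ij}\ell_{il})-1=\sum_iE\ell_{ij}\ell_{il}+O\Big(\big[\textstyle\sum_i|B_{ij}B_{il}|\big]^2\Big).$$

The first matrix on the right has norm $O(\epsilon^2)$, because the off-diagonal part of $B$ has norm at most $2\epsilon$ and the matrix $(B_{ij}^2)$ has norm at most $\epsilon^2$. So does the second, because $\sum_i|B_{ij}B_{il}|$ is at most $\epsilon^2$ and its sum over $l$ is at most $4K^2$.

Now regard the three terms of Eq. (6) as vectors indexed by $j$. The first has Euclidean norm at most $\theta(E\Gamma F)^{1/2}$. The second has norm at most $C\epsilon(E\Gamma F)^{1/2}$, since $EL_j^2\le C\epsilon^2$. The Gram bound and Eq. (5) give the same estimate for the third. For small $\epsilon$ we may fix $\rho$ with $\theta+C\epsilon\le\rho<1$, and then

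$$\Gamma(P_mF)\le\rho^2P_m\Gamma F.\tag{7}$$

This is a gradient estimate of Bakry–Émery type. Like the spectral conditions known for Gibbs measures [16], it relies on cancellations in $B$, whose absolute row sums are not small.

We need three further estimates. First, if $x$ and $x'$ differ at $s$ nodes, one of these nodes has ${\rm osc}_jF(x)\le[F]/\sqrt{Ns}$. Changing it and repeating gives

$$|F(x)-F(x')|\le2[F]\sqrt{s/N}.\tag{8}$$

Hence the stationary law $\pi_m$ of the driven network satisfies $|P_m^tF-\pi_mF|\le2\rho^t[F]$.

Second, let $\dot P_m=\partial P_m/\partial m$. Then $\dot P_mF$ is the one-step covariance of $F$ with a sum of $N$ independent bounded terms, so

$$|\dot P_mF|^2\le CN\,{\rm Var}\,F\le CN\,P_m\Gamma F.\tag{9}$$

Third, for a reference input $m_*$ define

$$J_{t,m}=\dot P_mP_{m_*}^{t-1}\Phi,\qquad J_t=J_{t,m_*},\qquad G_t=\pi_{m_*}J_t,\qquad G(\eta;m_*)=\sum_{t\ge1}G_t\eta^{-t}.\tag{10}$$

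Then

$$|J_{t,m}|\le C\rho^t,\qquad [J_{t,m}]+|\partial_mJ_{t,m}|\le C^t.\tag{11}$$

The first bound follows from Eqs. (7) and (9). For the second, differentiate a trajectory with the noise held fixed. The one-step Jacobian has bounded absolute row and column sums. By the chain rule and induction, the first and second derivatives of $x_t$ with respect to the inputs have entries at most $C^t$. Likewise, the derivatives of $x_t$ and $\partial_mx_t$ with respect to $x_0^{(j)}$ have absolute sum at most $C^t$. Inserting these in $\Phi$ gives the bound.

The identity $\pi_{m'}F-\pi_mF=\sum_{t\ge0}\pi_{m'}(P_{m'}-P_m)P_m^tF$ now shows that $d(\pi_m\Phi)/dm=G(1;m)$. By continuity, the equation $\pi_{m_*}\Phi=m_*$ has a solution. We call any such $\pi_{m_*}$ a *static state*. At finite degree, the incoherent state is a static state with small $m_*$.

We now close the loop and study the stability of a static state. The method, a Volterra equation forced by martingales, is that used for mean-field diffusions in Refs. [7,9]; Eq. (7) allows us to apply it around a correlated state. Write $P=P_{m_*}$, $\pi=\pi_{m_*}$ and $y_n=m_n-m_*$. Telescoping $P^{n-s}F(x_s)$ along a trajectory of Eq. (1) gives

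$$F(x_n)-\pi F=I_n(F)+\sum_{t=1}^n(P_{m_{n-t}}-P)P^{t-1}F(x_{n-t})+Z_n(F),\tag{12}$$

where

$$I_n(F)=P^nF(x_0)-\pi F,\qquad Z_n(F)=\sum_{t=1}^n\big[P^{t-1}F(x_{n-t+1})-P_{m_{n-t}}P^{t-1}F(x_{n-t})\big].$$

We have $|I_n(F)|\le2\rho^n[F]$, and term $t$ of the sum in Eq. (12) is at most $C\rho^t[F]|y_{n-t}|$. The terms of $Z_n$ are martingale differences. By Eq. (5) they are conditionally sub-Gaussian with variance parameter $C\rho^{2t}[F]^2/N$, so

$${\rm Prob}(|Z_n(F)|>s)\le2e^{-cNs^2/[F]^2}.\tag{13}$$

The same argument for the driven network, with $n\to\infty$, gives this tail bound for $F-\pi F$ under $\pi$.

Suppose that $|1-G(\eta;m_*)|\ge c_0>0$ on $|\eta|=1$, and let constants depend on $c_0$. By Eq. (11), $1/(1-G)$ is analytic and bounded in an annulus of fixed width about the circle. There it equals $\sum_{t\in\mathbb Z}R_t\eta^{-t}$, with $|R_t|\le C\rho_1^{2|t|}$ and $\rho<\rho_1^2<1$.

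For a small $\delta$, call a state $x$ *good* if $|J_{t,m}(x)-G_t|\le\delta\rho_1^{2t}$ for all $t\ge1$ and all $m$ between $m_*$ and $\Phi(x)$. By Eq. (11) this is automatic for $t$ larger than some $t_0(\delta)$. For the other $t$, use Eq. (12) with $F=J_t$. It gives a $\delta_1>0$ such that $x_n$ is good whenever

$$|y_0|,\dots,|y_n|\le\delta_1\qquad\text{and}\qquad |I_n(J_t)|,\ |Z_n(J_t)|\le\delta_1\ \text{ for }t\le t_0.$$

Assume that $x_0,\dots,x_{n_1-1}$ are good, and replace $y_n$ by zero outside $0\le n\le n_1$. Put $e_n=y_n-\sum_{t\ge1}G_ty_{n-t}$, so that $y_n=\sum_tR_te_{n-t}$. Then $e_n=0$ for $n<0$, and $|e_n|\le C\rho^{n-n_1}$ for $n>n_1$. In between, Eq. (12) with $F=\Phi$ gives

$$|e_n|\le\delta\sum_{t\ge1}\rho_1^{2t}|y_{n-t}|+|I_n(\Phi)|+|Z_n(\Phi)|.$$

Convolution with $\rho_1^{2|t|}$ is bounded in the norm $\sum_s\rho_1^{|n-s|}|y_s|$, uniformly in $n$. For small $\delta$ the first term can therefore be absorbed, which leaves

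$$|y_n|\le C\sum_{s=0}^{n_1}\rho_1^{|n-s|}\big(|I_s(\Phi)|+|Z_s(\Phi)|\big)+C\rho_1^{n_1-n},\qquad 0\le n\le n_1,\tag{14}$$

with $C$ independent of $\delta$.

Consider first the case in which $G=1$ has no root with $|\eta|>1$. Then $R_t=0$ for $t<0$, and the last term of Eq. (14) is absent. Draw $x_0$ from $\pi$ and alter at most $cN$ of its coordinates in any way. Fix $\delta_2\ll\delta_1$, and let $F$ run over $\Phi,J_1,\dots,J_{t_0}$.

For small $c$, except with probability $Ce^{-cN}$, all $|Z_n(F)|$ and $|I_n(F)|$ with $n\le e^{cN}$ are below $\delta_2$. For $Z_n$ this is a union bound on Eq. (13). For $I_n$ only a bounded number of times need checking, and we use Eq. (8) and the concentration of $\pi$. On this event, induction with Eq. (14) and $n_1=n$ shows that $|y_n|\le C\delta_2\le\delta_1$ and that every $x_n$ is good. Squaring Eq. (14) and averaging then gives $Ey_n^2\le C(e^{-cn}+1/N)$.

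Suppose instead that there is a root $\eta$ outside the circle. Necessarily $1+c\le|\eta|\le C$. Start from any $x_0$, choose $n=O(\log N)$ with $\rho_1^n,|\eta|^{-n}\le1/N$, and take $n_1=3n$. Let $\mathcal E$ be the event that $|y_s|\le\delta_1$ and $|Z_s(J_t)|\le\delta_1$ for all $s\le3n$ and $t\le t_0$. On $\mathcal E$, all states after some fixed time $n_0(\delta)$ are good. The earlier ones merely add $C\rho^{s-n_0}$ to $|I_s|$ in Eq. (14). Thus, for large $N$,

$$E[\,|y_s|\,1_{\mathcal E}]\le CN^{-1/2},\qquad n\le s\le2n.$$

The observable $\Psi=\sum_{t\ge1}\eta^{-t}(P^{t-1}\Phi-m_*)$ is bounded, its real and imaginary parts have $[\cdot]\le C$, and $P\Psi=\eta\Psi-(\Phi-m_*)$. At a good state, $\dot P_m\Psi=\sum_t\eta^{-t}J_{t,m}=1+O(\delta)$. Hence

$$\Psi(x_{s+1})=\eta\Psi(x_s)+O(\delta|y_s|)+\zeta_{s+1},\qquad \zeta_{s+1}\equiv\Psi(x_{s+1})-E[\Psi(x_{s+1})|x_s].$$

Iterating from $n$ to $2n$, we find

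$$E[\,|\Xi|\,1_{\mathcal E}]\le C\delta N^{-1/2},\qquad \Xi\equiv\Psi(x_n)+\sum_{t=1}^n\eta^{-t}\zeta_{n+t}.\tag{15}$$

However, the noise prevents $\Xi$ from being this small. Given a good $x_n$, Eq. (9) implies $E|\zeta_{n+1}|^2\ge c/N$. Therefore $E|\Xi|^2\ge|\Psi(x_n)|^2+c/N$, while Eq. (5) gives $E|\Xi|^4\le C(|\Psi(x_n)|^4+N^{-2})$. By the Paley–Zygmund inequality, $|\Xi|\ge c_1N^{-1/2}$ with conditional probability at least $c_1$, where $c_1>0$ does not depend on $\delta$.

Together with Eq. (15), this yields ${\rm Prob}(\mathcal E)\le1-c_1+C\delta/c_1\le1-c_1/2$ for small $\delta$. The conditions on $Z_s$ fail with probability $o(1)$, so $|y_s|$ exceeds $\delta_1$ within $3n$ steps with probability at least $c_1/3$. Since $x_0$ was arbitrary, the argument can be repeated on successive time intervals. We have proved the following.

**(I)** *Assume Eq. (3), let the $\mu_i$ be arbitrary, and let $N$ be large. The stability of a static state with $|1-G|\ge c_0$ on the unit circle is decided by*

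$$1=G(\eta;m_*).\tag{16}$$

*If there is no root with $|\eta|>1$, the state is stable: starting from a sample of $\pi_{m_*}$ with any $cN$ nodes altered, $E(m_n-m_*)^2\le C(e^{-cn}+1/N)$ for all $n\le e^{cN}$. If there is such a root, the state is unstable: from every initial condition, $|m_n-m_*|$ exceeds $c$ after a mean time at most $C\log N$.*

To turn Eq. (16) into a formula for the critical coupling, we now let the $\mu_i$ be independent, identically distributed, and independent of the network. We also assume

$$(u,v)\ge1/K,\qquad\|B^Tv\|_6\le K\epsilon.\tag{17}$$

The first condition is automatic for undirected or regular networks. The second limits degree correlations, since $(B^Tv)_j=D^{-1}\sum_iA_{ij}[v_i-(u,v)]$. This vanishes for regular networks. For the other random networks above it is a sum of $O(D)$ asymptotically independent centered terms of size $O(1/D)$, so the condition holds with $\epsilon=O(D^{-1/2})$.

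We take $N\to\infty$ at fixed $\epsilon$, and consider inputs $|m|\le M\epsilon$ for any fixed $M$. Constants in the expansion do not depend on $\epsilon$. We will show that expanding to second order in $B$ gives both $\pi_m\Phi$ and $G$, on $|\eta|=1$, with error $O(\epsilon^{5/2})$.

Start the driven network at time $-T$ from the uncoupled stationary law, and let $\mathcal F(m_{-T},\dots,m_{-1})=E\Phi(x_0)$. At constant input $m=m_*$, Eqs. (8) and (11) give

$$|\mathcal F-\pi_m\Phi|\le C\rho^T,\qquad |\partial\mathcal F/\partial m_{-t}-G_t|\le C\min(\rho^t,C^t\rho^{T-t}).$$

A choice $T=O(\log(1/\epsilon))$ makes the total error $O(\epsilon^3)$.

By the induction used for Eq. (11), changing one $\mu_j$ changes $\mathcal F$ and its first derivatives by at most $C^T/N$. These quantities are also Lipschitz in $m$ and $\kappa$, uniformly in $N$. By Eq. (5), their deviations from their averages over the $\mu_i$ tend to zero in probability, uniformly in $m$ and $\kappa$. From here on, $E$ includes the average over the $\mu_i$, the state of a node includes its parameter, and $\|\cdot\|_p^p$ includes $E$.

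To control the expansion, we use observables attached to connected directed multigraphs with vertices $l=1,2,\dots$:

$$\Omega=\frac1N\sum_{i_1,i_2,\dots}\ \prod_{{\rm edges}\ (l,l')}B_{i_li_{l'}}\prod_l\phi_{l,i_l}(x^{(i_l)}).\tag{18}$$

We call these diagrams; $\Phi$ is a diagram with one vertex. Let $p_h$ be the transition operator of one map in a field $h$, and replace $\xi$ by $\tau\xi$ in one step of the dynamics. By the moment–cumulant formula, this step turns a diagram into a sum of diagrams. In one of them every vertex factor is acted on by $p_h$. In the others some vertices are merged, and their factors are replaced by their joint cumulant under $p_h$. Each derivative in $\tau$ differentiates one factor in $h$ and attaches to its vertex a new edge, ending in a new vertex with factor $\kappa q$.

Work backward from time $0$. At each step apply Taylor's formula in $\tau$, and keep the diagrams with at most two edges. Those kept to the end add up to the second-order expansion of $\mathcal F$ in $B$. The remainder is a sum of $O(T^6)$ expectations of three-edge diagrams, integrated over $\tau\in[0,1]$. Each is evaluated on the driven trajectory at the time when it was set aside, and its factors may also depend on $\xi_i$.

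Every factor is built from $q$ by Markov operators and a bounded number of products and $h$-derivatives. It is therefore bounded, as are its first derivatives in $x^{(i)}$, $\xi_i$ and any $m_s$.

For a remainder diagram write $\Omega=(\phi_l,Y_l)$, where the vector $Y_l$ is the sum over all indices except $i_l$. We claim that

$$|E\Omega|+|\partial E\Omega/\partial m_s|\le C\sum_l\|Y_l\|_2.\tag{19}$$

This is immediate for $E\Omega$, and for the derivative when $m_s$ appears in the vertex factors. Otherwise $m_s$ affects only the law of the state, and Eqs. (7) and (9) bound the derivative by $C(NE\Gamma\Omega)^{1/2}$. Given the previous state, the coordinates are independent with densities at least $\min\nu$, so $E\Gamma\Omega\le CE|\nabla\Omega|^2$. The claim then follows from

$$N\nabla\Omega=\sum_l\big[(\partial_x\phi_l)Y_l+q'\,B^T\big((\partial_\xi\phi_l)Y_l\big)\big].$$

To bound $Y_l$, note that Riesz–Thorin interpolation gives $\|Ba\|_p\le C\epsilon^{2/p}\|a\|_p$ for $p\ge2$, and likewise for $B^T$. Let $\psi$ be a bounded function of the state of one node. Telescope as in Eq. (12), with $p_0$ in place of $P$. Then $\psi(x_n^{(j)})-\langle\psi\rangle$ is the sum of an initial term, martingale differences of size $O(\theta^t)$, and drift terms of size $O(\theta^t|h^{(j)}_{n-t}|)$. The initial terms are bounded, centered and independent over $j$. At each time the martingale differences are conditionally independent over $j$. Hoeffding's inequality, applied to each row of $B$, gives

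$$\|B(\psi-\langle\psi\rangle)\|_6\le C\epsilon+C\epsilon^{1/3}\max_s\|h_s\|_6.\tag{20}$$

Taking $\psi=q$ and using Eq. (4), we get $\|h_s\|_6,\|\xi_s\|_6\le C\epsilon$. The right side of Eq. (20) is thus $O(\epsilon)$. The same proof and Eq. (17) give $\|B^T(v\psi)\|_6\le C\epsilon$.

A diagram that is a tree has had no mergers. Each of its leaves is either the original vertex or an attached $q$ propagated by operators $p_h$. Setting the fields to zero changes a leaf factor by $O(T\epsilon+|\xi_i|)$. What remains is $v\psi$ in the first case, and a $\psi$ with $\langle\psi\rangle=0$ in the second. Summing over the index of a leaf therefore produces a vector $\ell$ with $\|\ell\|_6\le CT\epsilon$.

Up to transposes of $B$, the rooted trees with three edges give

$$Y_l=B(\phi B(\phi'\ell)),\qquad B(\phi\,\ell\ell'),\qquad \ell\ell'\ell'',\qquad\text{or}\qquad \ell\,B(\phi\ell').$$

The first three have $\|Y_l\|_2\le CT^3\epsilon^3$. For the last, $\|Y_l\|_2\le\|\ell\|_6\|B(\phi\ell')\|_3\le CT^2\epsilon^{8/3}$.

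The other diagrams are bounded directly. A loop gives $O(1/N)$, since $|B_{ii}|\le K^2/N$. A triangle gives diagonal entries of a matrix of norm $O(\epsilon^3)$. A double edge is a matrix with absolute row and column sums at most $\epsilon^2$, and the third edge supplies one more factor $\epsilon$. By Eq. (19), the whole remainder, including its derivatives summed over $s$, is at most $CT^{10}(\epsilon^{8/3}+1/N)=O(\epsilon^{5/2})$.

It remains to compute the second-order expansion. Consider a single map with random $\mu$, driven by a prescribed field $h_s$. Let $a_s[h]$ be the mean of $q(x_s)$, and let $\Sigma_{st}[h]$ be the covariance of $q(x_s)$ and $q(x_t)$. Indices after a semicolon denote derivatives with respect to the field at those times. Define

$$U[h,h']=\frac12\sum_{s,t<0}a_{0;st}[h]\,\Sigma_{st}[h'],\qquad V[h,h']=\sum_{t<s<0}\Sigma_{0t;s}[h]\,a_{s;t}[h'].\tag{21}$$

Each $p_h$ contracts oscillations by $\theta$, and its derivatives annihilate constants. Hence every derivative of $a_0$ that we use, and every term of $U$, $V$ and their derivatives, is $O(\theta^{|s|})$, where $s$ is the earliest time in it. The sums thus converge exponentially, and the cutoff at $-T$ is harmless.

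The path density of the driven network is a product of single-map path densities in the fields (4). Expand it about $h^i_s=\kappa u_im_s$. The term of order $r$ in $Eq(x_0^{(i)})$ is

$$\frac{\kappa^r}{r!}\sum\frac{\partial^r}{\partial h^{j_1}_{s_1}\cdots\partial h^{j_r}_{s_r}}E\big[q(x_0^{(i)})\,\xi_{j_1}(x_{s_1})\cdots\xi_{j_r}(x_{s_r})\big],$$

where the maps are now independent. We drop the diagonal of $B$, whose contribution vanishes as $N\to\infty$. By causality, the latest derivative acts on node $i$. For $r=2$, the other acts either on $i$ or on the node $j$ that supplies the later field. In the second case the earlier field may come from $i$ itself. Collecting these cases gives

$$\begin{aligned}
a_0^i&+\kappa\sum_sa^i_{0;s}(Ba_s)_i+\kappa^2\sum_{s,t}\Big\{a^i_{0;s}\big(B[a_{s;t}Ba_t]\big)_i+\tfrac12a^i_{0;st}(Ba_s)_i(Ba_t)_i\Big\}\\
&+\kappa^2\sum_j\Big\{B_{ij}^2\,U[h^i,h^j]+B_{ij}B_{ji}\,V[h^i,h^j]\Big\},
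\end{aligned}\tag{22}$$

where $a^i=a[h^i]$. The term $U$ describes the fluctuating input from the neighbors, and $V$ the return of a node's own fluctuations. Terms of both kinds are familiar from formal dynamical TAP and Plefka expansions [17].

We next define the quantities that depend only on the maps. With all derivatives taken at zero field, let

$$Q(\eta)=\sum_{s<0}a_{0;s}\eta^s,\qquad S(\eta)=\sum_{s,t<0}a_{0;st}\eta^s.\tag{23}$$

By the chain rule, $Q$ is the function of Refs. [3,4]. Let $U_0=U[0,0]$, $U_1(\eta)=\sum_s\eta^s\,\partial U/\partial h_s$ and $U_2(\eta)=\sum_s\eta^s\,\partial U/\partial h'_s$. Define $V_0,V_1,V_2$ in the same way.

The quantities that depend only on the network are $\gamma=(v,u^2)$ and

$$(\alpha_0,\alpha_1,\alpha_2)=\frac1N\sum_{i,j}v_iB_{ij}^2\,(1,u_i,u_j),\qquad(\beta_0,\beta_1,\beta_2)=\frac1N\sum_{i,j}v_iB_{ij}B_{ji}\,(1,u_i,u_j).\tag{24}$$

They enter through two combinations, both $O(\epsilon^2)$:

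$$W_0=\alpha_0U_0+\beta_0V_0,\qquad W(\eta)=\alpha_1U_1+\alpha_2U_2+\beta_1V_1+\beta_2V_2.$$

Average Eq. (22) with weights $v_i$. Expand the result, and its derivative in the direction $\delta m_s=\eta^s$, for constant input $|m|\le M\epsilon$. With $H(z)=\sum_{r\ge0}z^{r+1}(v,B^ru)$, we obtain

$$\pi_m\Phi=H(\kappa Q(1))\,m+\tfrac12\kappa^2\gamma S(1)m^2+\kappa^2W_0+O(\epsilon^{5/2}),\tag{25}$$

$$G(\eta;m)=H(\kappa Q(\eta))+\kappa^2\gamma S(\eta)m+\kappa^3W(\eta)+O(\epsilon|m|+\epsilon^{5/2}).\tag{26}$$

The largest eigenvalue appears through the identity $\det(1-zA/D)=\det(1-zB)[1-H(z)]$. On bounded sets $H'(z)=(u,v)+O(\epsilon)$. So $H=1$ has just one root in a large fixed disc, this root is $D/\lambda$, and $\lambda/D=(u,v)+O(\epsilon)$. Therefore

$$H(\kappa Q)-1=[1+O(\epsilon)]\,(k\lambda Q-1).\tag{27}$$

Let $\Lambda_0$ be the critical value of $k\lambda$ predicted in Ref. [4]. It is the first value, moving from zero in a chosen direction, at which $1=k\lambda Q(\eta)$ has a root on the unit circle. We assume that the only such roots are $\eta_0$ and its conjugate, and that $\chi=\Lambda_0\eta_0Q'(\eta_0)$ has nonzero real part. Since $d\log\eta/d\log k=-1/\chi$ and the root arrives from inside, ${\rm Re}\,\chi<0$.

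Suppose first that $\eta_0\ne1$, so that the transition is oscillatory. For $0\le k\lambda/\Lambda_0\le1+c$, Eqs. (26) and (27) give $G(1;m)\le1-c$. There is then exactly one static state with $|m|\le M\epsilon$, and by Eq. (25)

$$m_*=\frac{\kappa^2W_0}{1-k\lambda Q(1)}+O(\epsilon^{5/2}).$$

Up to a factor $1+O(\epsilon)$ and an additive error $O(\epsilon^{5/2})$, the function $1-G$ is now the difference of the two sides of

$$1=k\lambda Q(\eta)+\Delta(\eta),\qquad\Delta(\eta)=\kappa^3W(\eta)+\frac{\kappa^4\gamma S(\eta)W_0}{1-k\lambda Q(1)}.\tag{28}$$

By the implicit function theorem, near $k\lambda=\Lambda_0$ the critical root of Eq. (28) satisfies $\chi\log(\eta/\eta_0)=1-k\lambda/\Lambda_0-\Delta(\eta_0)$, up to quadratic terms. To relative accuracy $O(\epsilon^4)$, it crosses the circle at

$$\boxed{\;k_c\lambda=\Lambda_0\left[1-\frac{{\rm Re}\{\bar\chi\,\Delta(\eta_0)\}}{{\rm Re}\,\chi}\right],\;}\tag{29}$$

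where $\Delta$ is evaluated at $k=\Lambda_0/\lambda$. The noncritical roots stay inside. On the circle, the two sides of Eq. (28) thus differ by at least $c|k/k_c-1|-C\epsilon^4$. When $|k/k_c-1|\ge C\epsilon^{5/2}$, Rouché's theorem shows that Eqs. (16) and (28) have equally many roots outside the circle. Statement (I) then applies, with $c_0$ of order $\epsilon^{5/2}$.

**(II)** *Assume Eqs. (3) and (17), and let $\eta_0\ne1$. With probability tending to one as $N\to\infty$, the incoherent state is stable for $0\le k/k_c\le1-C\epsilon^{5/2}$ and unstable for $1+C\epsilon^{5/2}\le k/k_c\le1+c$, in the sense of (I), with $k_c$ given by Eq. (29).*

The case $\eta_0=1$ is different, because the denominator in Eq. (28) vanishes. Assume $S(1)\ne0$ and $|W_0|\ge c\epsilon^2$, and let $X=k\lambda/\Lambda_0-1$ be $O(\epsilon)$. Equation (25) becomes

$$Xm+\tfrac12\kappa^2\gamma S(1)m^2+\kappa^2W_0=O(\epsilon^{5/2}).$$

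The quadratic has discriminant $X^2-2\kappa^4\gamma S(1)W_0$. If this is below $-C\epsilon^{5/2}$, there is no static state with $|m|\le M\epsilon$. If it is above $C\epsilon^{5/2}$ and $M$ is large, a sign change gives a static state at which the slope $X+\kappa^2\gamma S(1)m$ is below $-c\epsilon^{5/4}$.

At that state, the critical root of $1=k\lambda Q+\kappa^2\gamma Sm$ is $1-[X+\kappa^2\gamma S(1)m]/\chi+O(\epsilon^2)$. It lies inside the circle by at least $c\epsilon^{5/4}$. The remaining terms of Eq. (26) are $O(\epsilon^2)$, so Rouché's theorem shows that the state is stable.

**(III)** *Under these assumptions, the following holds with probability tending to one. If $S(1)W_0<0$, a stable static state with $m_*=O(\epsilon)$ persists through $k\lambda=\Lambda_0$. If $S(1)W_0>0$, that state is lost earlier, at*

$$k\lambda=\Lambda_0\Big[1-\kappa^2\sqrt{2\gamma S(1)W_0}+O(\epsilon^{3/2})\Big].\tag{30}$$

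Two examples show the size of these effects. We use unweighted $D$-regular networks with $\epsilon=O(D^{-1/2})$, in which a fraction $\varrho$ of the links is reciprocated. As $N\to\infty$,

$$\lambda=D,\qquad\gamma=1,\qquad\alpha_j=1/D,\qquad\beta_j=\varrho/D.$$

We take $f=2x$, $q=\cos x$ and Gaussian noise of variance $\sigma^2$, and write $b=e^{-\sigma^2/2}$ and $z=1/\eta$.

All coefficients are finite Fourier sums. The $r$th field derivative of one time step acts on a density by four operations: multiply by $g^r$; discard the odd harmonics and halve the even frequencies; apply $(-\partial_x)^r$; and multiply harmonic $j$ by $b^{j^2}$. To obtain $\Sigma_{st}$, also multiply the density by $q-a_t$ at the earlier time $t$.

1. Let $g=\sin2x+\sin4x$, as in the first example of Ref. [4]. Then $V_0=V_1=V_2=0$, and

$$\begin{aligned}
Q&=-\tfrac12bz-b^5z^2,\qquad U_0=-\tfrac18b+\tfrac14b^5+b^{21},\\
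S&=\tfrac12(b^5-b)z+(\tfrac32b^5+b^9)z^2+(b^9+4b^{21})z^3,\\
4U_1&=(\tfrac98b-\tfrac12b^5+2b^{17}-2b^{21})z+(\tfrac{39}4b^5-b^9-4b^{25})z^2-(24b^{21}+8b^{37})z^3-8b^{25}z^4,\\
8U_2&=b^5z^2-(b^7+2b^9)z^3-(4b^{11}+8b^{25})z^4-4b^{15}z^5.
\end{aligned}$$

   Take $\sigma=0.4$. The positive transition has $\Lambda_0=b^{-5}\approx1.49$ and ${\rm Re}\,\eta_0=-b^{-4}/4$. The negative one has $\Lambda_0=1/Q(1)\approx-0.88$ and $\eta_0=1$, with $S(1)\approx2.598$ and $U_0\approx0.2386$. With rounded coefficients, Eqs. (29) and (30) replace these values by

$$k_c\lambda=1.49\Big[1+\frac{8.91}{D}+O(D^{-5/4})\Big],\qquad k_c\lambda=-0.88\Big[1-\frac{0.87}{\sqrt D}+O(D^{-3/4})\Big].$$

2. Let $g=\sin x+\sin2x$. Then $Q=-bz/2$, $\Lambda_0=2/b$ and $\eta_0=-1$. Here $V_0=V_2=0$ and $V_1=-b^3(z^2+bz^3)/16$. By Eq. (29), $k_c\lambda$ on a random undirected network ($\varrho=1$) exceeds its value on a random directed one ($\varrho\to0$) by

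$$\frac{e^{\sigma^2/2}-1}{D}+O(D^{-5/4}).$$

   The two networks have the same degrees and the same $\lambda$, so no criterion built from these data alone can be exact.

To conclude, coherence has a sharp onset even when the degree does not grow with the network. The onset is governed by Eq. (16), which reduces to the criterion of Ref. [4] as $\epsilon\to0$ and gives the corrections (29) and (30). Our proofs need noise, a spectral gap, and a bounded ratio of largest to mean degree. They therefore do not cover noiseless maps or power-law networks without an upper cutoff, to which the heuristic theory was also applied. We have not estimated how large $D$ must be in practice, and we have not described the state reached after incoherence is lost.

---

[1] A. Pikovsky, M. Rosenblum and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[2] S. Luccioli, S. Olmi, A. Politi and A. Torcini, Phys. Rev. Lett. **109**, 138103 (2012).

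[3] D. Topaj, W.-H. Kye and A. Pikovsky, Phys. Rev. Lett. **87**, 074101 (2001); S.-J. Baek and E. Ott, Phys. Rev. E **69**, 066210 (2004).

[4] J. G. Restrepo, E. Ott and B. R. Hunt, Phys. Rev. Lett. **96**, 254103 (2006); see also Physica D **224**, 114 (2006).

[5] J. G. Restrepo, E. Ott and B. R. Hunt, Phys. Rev. E **71**, 036151 (2005).

[6] H. Chiba and G. S. Medvedev, Discrete Contin. Dyn. Syst. **39**, 131 (2019).

[7] F. Coppini, Ann. Appl. Probab. **32**, 360 (2022).

[8] H. M. C. Maquera, arXiv:2611.10167, and references therein.

[9] S. Chan-ashing and Q. Cormier, arXiv:2610.13655.

[10] D. Lacker, K. Ramanan and R. Wu, Ann. Appl. Probab. **33**, 843 (2023).

[11] D. Sclosa and M. Tanzi, arXiv:2611.40918. They also obtain approximate synchronization for all times under a contraction hypothesis.

[12] F. L. Metz and I. Pérez Castillo, arXiv:2606.08689.

[13] A. Dembo and A. Montanari, Ann. Appl. Probab. **20**, 565 (2010).

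[14] J. Friedman, Mem. Amer. Math. Soc. **195**, no. 910 (2008), and G. Brito, I. Dumitriu and K. D. Harris, Combin. Probab. Comput. **31**, 229 (2022), bound the nontrivial eigenvalues of random regular and random regular bipartite graphs by $2\sqrt{D-1}+o(1)$. The bipartite result bounds the singular values in the directed case. For degrees within a fixed ratio, the nontrivial eigenvalues of the random walk are $O(D^{-1/2})$: A. Z. Broder, A. M. Frieze, S. Suen and E. Upfal, SIAM J. Comput. **28**, 541 (1998).

[15] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Theorems 3.1 and 6.7.

[16] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019); R. Eldan, F. Koehler and O. Zeitouni, arXiv:2007.08200. The splitting of an interaction into low-rank and small-norm parts is used for Ising measures by F. Koehler, H. Lee and A. Risteski, Proc. COLT (2022).

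[17] Y. Roudi and J. Hertz, J. Stat. Mech. P03031 (2011); B. Bravi, P. Sollich and M. Opper, J. Phys. A **49**, 194003 (2016).
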